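\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,stmaryrd,mathrsfs}
\usepackage[margin=30mm]{geometry}

\newcommand\Q{\mathbb{Q}}
\newcommand\bL{\mathbb{L}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cK{\mathcal{K}}
\newcommand\cP{\mathcal{P}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\sD{\mathscr{D}}
\newcommand\sF{\mathscr{F}}
\newcommand\sG{\mathscr{G}}
\newcommand\sH{\mathscr{H}}
\newcommand\sL{\mathscr{L}}
\newcommand\sM{\mathscr{M}}
\newcommand\sO{\mathscr{O}}
\newcommand\g{\mathfrak{g}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fq{\mathfrak{q}}
\newcommand\ft{\mathfrak{t}}
\newcommand\fz{\mathfrak{z}}
\newcommand\rB{\mathrm{B}}
\newcommand\rH{\mathrm{H}}
\newcommand\cHom{\mathcal{H}\!\mathit{om}}
\newcommand\cDiff{\mathcal{D}\!\mathit{iff}}
\newcommand\RHom{\mathbf{R}\mathrm{Hom}}
\newcommand\hTot{\widehat{\mathrm{Tot}}\,}
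\newcommand\DR{\mathrm{DR}}
\newcommand\Symm{\mathrm{Symm}}
\newcommand\gr{\mathrm{gr}}
\newcommand\tr{\operatorname{tr}}
\newcommand\Conn{\mathrm{Conn}}
\newcommand\Lag{\mathrm{Lag}}
\newcommand\Perf{\mathrm{Perf}}
\newcommand\GL{\mathrm{GL}}
\newcommand\nondeg{\mathrm{nondeg}}
\newcommand\mmc{\underline{\mathrm{MC}}}
\newcommand\ten{\otimes}
\newcommand\hten{\mathbin{\hat{\otimes}}}
\newcommand\lten{\otimes^{\mathbf{L}}}
\newcommand\half{\tfrac{1}{2}}
\newcommand\brh{\llbracket\hbar\rrbracket}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

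\begin{document}

\begin{abstract}
We classify the non-degenerate deformation quantisations of an arbitrary quasi-coherent complex $\sM$ on a Lagrangian $f\colon X\to Y$ over a $0$-shifted symplectic derived Artin $N$-stack. They correspond to power series $\eta$ of de Rham $2$-cocycles on $Y$, together with connections on $\sM\brh$ of curvature $\half c_1(\det\bL_X)+f^*\eta$. For line bundles, this removes the restriction to self-dual quantisations from Pridham's theorem, and replaces its right $\sD$-module hypothesis with a necessary and sufficient condition. In particular, every square root of $\det\bL_X$ can be quantised. The proof does not use an associator.
\end{abstract}

\title{Quantisation of derived Lagrangians without self-duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

A line bundle $\sL$ on a smooth Lagrangian subvariety $X$ of a symplectic variety $Y$ need not deform to a module over a given quantisation of $\sO_Y$. D'Agnolo and Schapira \cite{DS} quantised square roots of the canonical bundle $K_X$ in the analytic category. Baranovsky, Ginzburg, Kaledin and Pecharich \cite{BGKP} then found the exact algebraic criterion, which compares $c_1(\sL)-\half c_1(K_X)$ with the period of the quantisation. Baranovsky and Chen \cite{BC} extended it to vector bundles; see also \cite[\S 7.1]{KS}.

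The Lagrangians of moduli theory are rarely smooth or embedded. For a morphism $f\colon X\to Y$ of derived Artin stacks and a line bundle $\sL$ on $X$, Pridham \cite{DQLag} defined a space $Q\cP(Y,\sL;0)$ of quantisations. His main result \cite[Theorem 4.20]{DQLag} assumes that $\sL^{\ten 2}$ is a right $\sD$-module, so that this space has an involution. Given an even associator, it identifies the non-degenerate homotopy fixed points with Lagrangian structures together with even power series in the relative de Rham complex. Without self-duality, \cite[Proposition 4.12]{DQLag} reduces quantisation to a first order problem, which is left unsolved. The more recent paper \cite{DQexact} constructs an anti-involutive ring of twisted differential operators and dispenses with associators for exact structures, but its classification results again concern self-dual quantisations.

Here we determine the whole space of non-degenerate quantisations, with no hypothesis on the line bundle. We can moreover replace $\sL$ with any quasi-coherent complex, by asking that the differential operators in Pridham's definition have scalar principal symbols (Definition \ref{QPdef}). Write
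\[
K_X:=\det\bL_X,\qquad \ft_X:=F^1\DR(X)\oplus\hbar\,\DR(X)\brh,
\]
and define $\ft_Y$ likewise. Our main result is Theorem \ref{mainthm}:

\begin{theorem*}
Let $f\colon X\to Y$ be a morphism of strongly quasi-compact derived Artin $N$-stacks in characteristic $0$ with perfect cotangent complexes, and let $\sM$ be a quasi-coherent complex on $X$. Then $Q\cP(Y,\sM;0)^{\nondeg}$ is weakly equivalent to the space of triples consisting of
\begin{enumerate}
\item a $0$-shifted symplectic structure $\omega$ on $Y$ with a Lagrangian structure on $f$,
\item a $2$-cocycle $\eta=\sum_{n\ge0}\eta_n\hbar^n$ in $\ft_Y$, and
\item a connection on $\sM\brh$ with scalar curvature $\half c_1(K_X)+f^*\eta$.
\end{enumerate}
The underlying quantisation of $\sO_Y$ determines, and is determined by, the pair $(\omega,\eta)$.
\end{theorem*}

Perfectness is part of non-degeneracy, so it is no restriction. For a line bundle $\sL$ on a Lagrangian, the theorem says that a quantisation over $(\omega,\eta)$ exists if and only if
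\[
c_1(\sL)-\half c_1(K_X)=f^*[\eta_0]\ \text{ in }\rH^2F^1\DR(X),\qquad f^*[\eta_n]=0\ \text{ in }\rH^2\DR(X)\quad(n\ge1).
\]
Thus a criterion of the form found in \cite{BGKP} holds for all derived Lagrangians. It involves $\det\bL_X$, which is a line bundle even when the dualising complex is not.

The proof has three ingredients. The first is a resolution by jets, in the manner of Fedosov \cite{Fed}, Bezrukavnikov--Kaledin \cite{BK} and the formal localisation of \cite{CPTVV}. It makes the de Rham complexes central in the Lie algebra governing quantisations, so that a quantisation with central curvature can be tensored with a curved connection. The second is a calculation of the first order obstruction. On a finite-dimensional dg manifold one could use Berezinian half-densities as in \cite{BPX}, but our charts have infinitely many co-ordinates. We show instead that the obstruction is $-\half$ times the trace of a curvature of finite rank on the cotangent complex, and that any such trace represents $c_1(K_X)$. The third is differentiation in $\hbar$, which removes the higher obstructions. That idea is due to De Wilde and Lecomte (see \cite{Del}) and is also central to \cite{DQLag,DQexact}.

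Section \ref{modelsn} constructs strict models and defines quantisations. Sections \ref{jetsn} and \ref{firstsn} supply the first two ingredients. Section \ref{classsn} supplies the third and deduces the classification.

\tableofcontents

\subsubsection*{Notation and terminology}

We work over a non-negatively graded chain CDGA $R$ over $\Q$. Stacks are non-empty, and cotangent and de Rham complexes are relative to $R$, the latter being complete for the Hodge filtration $F$. As in \cite[\S 2.1]{DQLag}, a stacky CDGA is a commutative algebra in double complexes, with chain differential $\delta$ and cochain differential $\partial$; ours lie in non-negative cochain degrees. ``Levelwise'' refers to $\delta$-homology, and $V^{\#}$ denotes $V$ without its differentials. The lax monoidal functor $\hTot$ is given by $(\hTot V)^m=\bigoplus_{i<0}V^i_{i-m}\oplus\prod_{i\ge0}V^i_{i-m}$. Shifts of double complexes are made in the chain direction but indexed cohomologically. Multilinear identities are written for even arguments, with other signs given by the Koszul rule.

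For a complete filtered complex $V$, let $\cZ^i(V)$ be the simplicial set of $i$-cocycles in $V\hten\Omega^{\bullet}(\Delta^{\bullet})$, so $\pi_j\cZ^i(V)=\rH^{i-j}V$. For a pro-nilpotent, possibly curved, DGLA $L$, let $\mmc(L)$ be the simplicial set of Maurer--Cartan elements of $L\hten\Omega^{\bullet}(\Delta^{\bullet})$. For a central $2$-cocycle $c$ in a DGLA, $\mmc_c(L)$ is defined similarly by $d\Delta+\half[\Delta,\Delta]=c$. We use two standard facts, both proved by induction over central extensions (cf. \cite{Hin}; curvature does not affect the argument).
\begin{itemize}
\item[(MC1)] A morphism which is a quasi-isomorphism on graded pieces induces a weak equivalence on $\mmc$.
\item[(MC2)] A filtered surjection induces a Kan fibration. If its kernel $V$ is abelian, the fibre over $\Delta$ is the space of primitives of a $2$-cocycle in $(V,d_{\Delta})$, where $d_{\Delta}=d+[\Delta,-]$. In particular, it is contractible if $(V,d_\Delta)$ is acyclic.
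\end{itemize}

\section{Quantisations of quasi-coherent complexes}\label{modelsn}

We begin by replacing the \'etale descent of \cite{DQLag} with a single strict model, on which we can calculate as if $X$ and $Y$ were affine spaces.

\subsection{Charts with co-ordinates}

A \emph{diagram} $V$ on a semi-simplicial set consists of an object $V_{\sigma}$ for each simplex $\sigma$, with functorial restrictions to faces. A functor on a small category gives a diagram on the nerve with the same homotopy limit, by evaluation at the first object of each string. Call $V$ \emph{flabby} if every map $V_{\sigma}\to\varprojlim_{\tau\subsetneq\sigma}V_{\tau}$ is surjective. Let $\cHom(U,V)_{\sigma}$ be the double complex of natural maps over the faces of $\sigma$, with the same convention for differential operators, and put
\[
\Gamma V:=\varprojlim_{\sigma}\hTot V_{\sigma}.
\]
The functor $\Gamma$ is lax monoidal. On flabby diagrams it is exact and computes the homotopy limit.

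Over the faces of one simplex, a flabby diagram of vector spaces is a finite sum of diagrams which are constant on the faces containing some $\tau$ and zero elsewhere. Hence flabbiness is preserved by tensor products, summands, products, extensions, filtered colimits, quotients by flabby subdiagrams, and the functors $\cHom(U,-)$. Call $U$ \emph{admissible} if $U\ten-$ preserves flabbiness. This forces the restriction maps of $U$ to be surjective.

\begin{definition}
Let $B$ be a flabby diagram of stacky CDGAs over $R$.

We say that $B$ has \emph{co-ordinates} if each $B_{\sigma}$ is cofibrant on forgetting $\partial$, and $B^{\#}=R\ten\Symm(W^+)/(1_{W^+}-1)$ for a flabby diagram $W^+\ni 1_{W^+}$ of bigraded vector spaces. Then $W:=W^+/\Q$ is admissible and $(\Omega^1_B)^{\#}=B\ten W$.

A $B$-module $P$ in non-negative cochain degrees is \emph{tame} if:
\begin{enumerate}
\item over the faces of each simplex, $P^{\#}$ is free on an admissible diagram, and each $P_{\sigma}$ is cofibrant on forgetting $\partial$;
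\item each $(P\ten_BB^0)_{\sigma}$ is levelwise acyclic in large cochain degrees;
\item the $B^0$-module $|P|:=\hTot(P\ten_BB^0)$ is homotopy Cartesian.
\end{enumerate}
\end{definition}

Tame modules are closed under cones, tensor products and symmetric powers. We write $\mathcal{DR}(B)$ for the stacky de Rham algebra of \cite[Definition 3.1]{DQLag}.

\begin{lemma}\label{modellemma}
The morphism $f$ has a resolution by homotopy formally \'etale charts $\phi\colon A\to B$ in which $A$ and $B$ have co-ordinates. The complex $\sM$ is modelled by a tame module $M$ with $M^{\#}=B\ten U$, for $U$ admissible and nowhere zero. The modules $\Omega^1_A,\Omega^1_B$ are tame, with $|\Omega^1_A|\simeq\bL_Y$ and $|\Omega^1_B|\simeq\bL_X$. Both $\Gamma\mathcal{DR}(B)$ and $\Gamma\mathcal{DR}(B^0)$ are filtered models for $\DR(X)$, and similarly for $Y$.
\end{lemma}
\begin{proof}
Take compatible hypergroupoid resolutions and the associated cosimplicial charts $D^*O(Y^{\Delta^{\bullet}})\to D^*O(X^{\Delta^{\bullet}})$, with the homotopy Cartesian module given by $\sM$. The assertions which depend only on levelwise homotopy types are the basic properties of these charts; see \cite[\S 2.1 and Remark 4.8]{DQLag}, \cite[\S 3]{poisson} and \cite{smallet}. Reindex over the nerve and take Reedy fibrant, hence flabby, replacements $A'\to B'$ and $M'$.

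Set $B_{(0)}=R\ten\Symm(B')/(1_{B'}-1)$ and $K_n=\ker(B_{(n)}\to B')$. Form $B_{(n+1)}$ by freely adjoining $K_n[1]$, with the differential of the cone of $K_n\to B_{(n)}$, and send the new generators to $0\in B'$. The maps $B_{(n)}\to B'$ are linearly split, so each $K_n$ is flabby by induction. Each map $K_n\to K_{n+1}$ is null-homotopic for $\delta$. Thus $B=\bigcup_nB_{(n)}$ has co-ordinates and is levelwise quasi-isomorphic to $B'$. The construction is functorial, so it gives $\phi$. The same procedure with free modules gives $M$, after adding a contractible summand if necessary.
\end{proof}

\begin{lemma}\label{devissage}
Take tame modules $P,Q$ and a simplex $\sigma$. Use the ideals $B^{\ge i}$ to filter
\[
\hTot\cHom_B(P,Q)_{\sigma}\quad\text{and}\quad\hTot(\cHom_B(P,B)\ten_BQ)_{\sigma}.
\]
Each complex is the homotopy limit of its quotients. The graded pieces are
\[
\RHom(|P|,B^i\lten|Q|)[-i]\quad\text{and}\quad\RHom(|P|,B^i)\lten|Q|[-i],
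\]
formed over $B^0_{\sigma}$, compatibly with composition and tensor products.
\end{lemma}
\begin{proof}
Maps from an objectwise cofibrant module to a flabby module compute derived maps of diagrams. Choose $e$ so that $P\ten_BB^0$ is levelwise acyclic above cochain degree $e$ on all faces of $\sigma$. Filtering the target by cochain degree shows that the $i$th step of either filtration is levelwise acyclic below cochain degree $i-e$. We may therefore replace that step by the product total complex of its part in cochain degrees $\ge i-e$. As graded spaces, these form a product of eventually zero towers, so their homotopy limit vanishes.

The graded pieces involve only $B^i$, $P\ten_BB^0$ and $Q\ten_BB^0$. Up to levelwise quasi-isomorphism these are bounded in the cochain direction, so totalisation commutes with derived $\mathrm{Hom}$ and $\ten$. Finally, $|P|$ is homotopy Cartesian, so derived maps out of it over the faces of $\sigma$ can be computed at $\sigma$.
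\end{proof}

\subsection{Quantised polyvectors}

Fix $\phi\colon A\to B$ and $M$ as in Lemma \ref{modellemma}, with $W$ referring to $B$. The bar construction $\rB A=\bigoplus_n(A[1])^{\ten_Rn}$ is a commutative Hopf algebra under the shuffle product. The Eulerian idempotents \cite[\S 4.5]{Lod}, which are combinations of permutations, split it as $\bigoplus_j\rB^{(j)}$. The antipode acts on $\rB^{(j)}$ by $(-1)^j$, and $\bigoplus_{i\ge j}\rB^{(i)}$ is the $j$th power of the augmentation ideal. Writing $F$ for the order filtration on differential operators, set
\[
F_p\cC:=\bigoplus_{j\le p}\cHom_R(\rB^{(j)},A[1]),\qquad
F_p\cE(M):=\bigoplus_{j\le p}\cHom_R(\rB^{(j)},F_{p-j}\cDiff(M)).
\]
These are Hochschild complexes with the filtration $\gamma F$ of \cite[Definition 1.18]{DQLag}.

Elements of $\cC$ are coderivations of $\rB A$, and $\cE(M)$ is an algebra under convolution. Their semidirect product acts on $\rB A\ten_RM$. It is a DGLA whose differential is the commutator with the total differential $\Theta_M$ of that bar complex; the component $\cC\to\cE(M)$ of its differential is composition with $\phi$, up to sign. Write $\cE:=\cE(B)$, and embed it in $\cE(M)$ using $M^{\#}=B\ten U$. In $\cC\oplus\cE$ we have $[F_p,F_q]\subset F_{p+q-1}$, and likewise $[F_p\cC,F_q\cE(M)]\subset F_{p+q-1}\cE(M)$; see \cite[\S 1.2]{DQLag}.

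\begin{definition}\label{QPdef}
Define pro-nilpotent DGLAs
\[
\fq(M):=\prod_{p\ge2}\hbar^{p-1}\,\Gamma\bigl(F_p\cC\oplus(F_p\cE+F_{p-1}\cE(M))\bigr),\qquad
\fp:=\prod_{p\ge2}\Gamma\,\gr_p(\cC\oplus\cE).
\]
The space of \emph{quantisations} is $Q\cP(Y,\sM;0):=\mmc(\fq(M))$. Taking symbols maps it to the space $\cP(Y,X;0):=\mmc(\fp)$ of co-isotropic structures. Discarding the $\cE$-terms gives quotients $\fq_Y,\fp_Y$ and spaces $Q\cP(Y,0)$, $\cP(Y,0)$.
\end{definition}

The subspace $F_p\cE+F_{p-1}\cE(M)$ consists of the elements of $F_p\cE(M)$ with scalar symbol, so it does not depend on $U$.

Let $\Xi=\rB A\ten\Symm(W)$, graded by the sum of Eulerian weight and polynomial degree. With its Hochschild differential, $\bL_{B/A}:=B\ten_R\Xi_1$ is a tame model for the relative cotangent complex, and
\begin{equation}\label{greqn}
\gr_p\cE(M)=\cHom_B(\Symm^p_B\bL_{B/A}\ten_BM,M),\qquad \gr_p\cC\simeq\cHom_A(\Omega^p_A,A)[1-p],
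\end{equation}
as in \cite[Lemma 2.22]{DQLag}. We denote the bracket on symbols by $\{-,-\}$. Given $\pi=\sum_{p\ge 2}\pi_p\in\cP(Y,X;0)$ with image $\varpi\in\cP(Y,0)$, the derivations $\{\varpi_2,-\}$ on $A$ and $\{\pi_2,-\}$ on $B$ give maps
\[
\varpi^{\flat}\colon\bL_Y\to\bL_Y^{\vee},\qquad\pi^{\flat}\colon\bL_X\to\bL_{X/Y}^{\vee}[1].
\]
We call $\pi$, or a quantisation of it, \emph{non-degenerate} if these are equivalences and $\bL_X,\bL_Y$ are perfect. We assume perfectness from now on.

\begin{remark}\label{cfrmk}
For line bundles, these are the spaces of \cite{DQLag}. Indeed, by \eqref{greqn} and Lemma \ref{devissage}, restricting natural cochains from all faces of $\sigma$ to a chain of faces beginning with $\sigma$ is a filtered quasi-isomorphism after applying $\hTot$. The Maurer--Cartan spaces at the various $\sigma$ therefore represent the \'etale functor of \cite[\S 4.1]{DQLag}, and by flabbiness $\mmc(\fq(M))$ is their homotopy limit. Treating a surjective quasi-isomorphism of models as a diagram shows in the same way that the model is immaterial. On a strict line bundle every symbol is scalar, so we obtain the DGLA of \cite[Definition 2.11 and Lemma 1.30]{DQLag}.

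From \cite[Proposition 4.12]{DQLag} we will use the equivalence $\cP(Y,X;0)^{\nondeg}\simeq\Lag(Y,X;0)$ with the space of pairs $(\omega,\lambda)$ of a symplectic and a Lagrangian structure. It lies over the corresponding equivalence for $Y$ alone.
\end{remark}

\begin{lemma}\label{polylemma}
For Hochschild cochains of $A$ with values in a flabby $A$-module $V$, the inclusion of the normalised polydifferential cochains is a levelwise quasi-isomorphism in each Eulerian weight.
\end{lemma}
\begin{proof}
Let $H$ be the normalised Hochschild chain complex, and $H_{\ge k}$ the subcomplex given by the $k$th powers of the diagonal ideals. By polydifferential cochains we mean $\varinjlim_k\cHom_A(H/H_{\ge k+1},V)$. The quotient $H_{\ge k}/H_{\ge k+1}$ is the normalisation of the $k$th symmetric power of the simplicial module corresponding to $\Omega^1_A[1]$. It is thus naturally homotopy equivalent to $\Omega^k_A[k]$, which has Eulerian weight $k$. For $k\ge j$, the weight $j$ part of $H/H_{\ge k+1}$ is therefore an objectwise cofibrant resolution of $\Omega^j_A[j]$. The same is true of $H$, by the HKR theorem.
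\end{proof}

Normalised polydifferential cochains are closed under all our operations. From now on, cochains are of this kind unless we say otherwise. By (MC1), this does not change our spaces.

\section{Jets and curved connections}\label{jetsn}

We now enlarge $\fq(M)$ so that it contains the de Rham complexes. For non-degenerate structures, these will account for everything except the symbol.

\subsection{The jet resolution}

Put $S=\mathcal{DR}(B)$ and $I=\ker(S\ten_RB\to B)$. Let $JB$ and $JM$ be the $I$-adic completions of $S\ten_RB$ and $S\ten_RM$, and define $I_A\subset JA$ likewise. Write $x$ for the co-ordinates in $S$, $z$ for those in the second factor, and $y=z-x$. Then
\[
\gr_IJB=\Symm_B(\Omega^1_B\oplus\Omega^1_B[-1])
\]
is generated by $y$ and $dx$. Since $dy=-dx$, the complex $\gr_I^kJB$ is $B$-linearly contractible for $k>0$.

Define $J\cC$ and $J\cE(M)$ by replacing the targets $A$ and $M$ of our operators with $JA$ and $JM$, regarded as modules through the second factor. Differential operators extend uniquely to continuous operators on jets which are linear over the de Rham algebras, so all the operations extend. Let $I^kF_pJ\cE(M)$ consist of the elements of $F_p$ with values in $I^kJM$. The Leibniz rule gives
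\begin{equation}\label{leibniz}
I^kF_p\cdot I^lF_q\subset\sum_{0\le i\le l}I^{k+l-i}F_{p+q-i},\qquad [F_qJ\cC,I^kF_p]\subset I^kF_{p+q-1}.
\end{equation}
Whenever we apply $\Gamma$ to an object with coefficients in $JB$ or $S$, we complete the result $I$-adically. We do not complete $\Gamma F_pJ\cC$.

\begin{definition}
Set $\g(M):=\fq(M)+G^1(M)$, where
\[
G^1(M):=\Gamma\bigl(I_A[1]\oplus IF_0J\cE(M)\bigr)\times\prod_{n\ge1}\hbar^n\,\Gamma F_n(J\cC\oplus J\cE(M)).
\]
This DGLA is an extension of $\fp$ by $G^1(M)$. Let $\g_Y$ be its quotient by the $J\cE$-terms. Write $\g:=\g(B)$, $G^1:=G^1(B)$, and
\[
G^i:=\prod_{n\ge0}\hbar^{n+i-1}\,\Gamma F_n(J\cC\oplus J\cE)\qquad(i\ge2).
\]
These are ideals of $\g$ with $[G^i,G^j]\subset G^{i+j}$.
\end{definition}

\begin{lemma}\label{jetlemma}
The DGLA $\g(M)$ is pro-nilpotent, and $\fq(M)\to\g(M)$ induces a weak equivalence on $\mmc$. The same holds for $\fq_Y\to\g_Y$.
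\end{lemma}
\begin{proof}
Give $\hbar^nF_pJ\cC$ weight $2n-p+1$ and $\hbar^nI^kF_pJ\cE(M)$ weight $3n+k-p$. All weights occurring are positive. By \eqref{leibniz} this defines a complete Lie filtration, and the differential preserves it. On $\fq(M)$ it defines the original topology. The graded pieces of the cokernel are finite extensions of complexes of cochains with coefficients in $I_A$, or in $\gr^k_IJM$ with $k>0$. These coefficients are levelwise acyclic, so Lemma \ref{polylemma} and (MC1) apply.
\end{proof}

Regard forms on $Y$ and $X$ as $0$-cochains. Since our cochains are normalised and linear over the de Rham algebras,
\[
\fz:=\ft_Y[1]\oplus\ft_X\subset G^1
\]
is a \emph{central} subcomplex of $\g$. We choose the sign of the first inclusion so that a cocycle $\eta\in\ft_Y$ has differential $-f^*\eta$. Let $\fz_n\subset G^{n+1}$ be the part of $\fz$ of degree $n$ in $\hbar$.

\subsection{Connections and non-degeneracy}

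\begin{definition}\label{conndef}
Let $E(M):=\Gamma\cHom(U,S\hten U)$ be the graded algebra of endomorphisms of $S\hten_BM$, with its Hodge filtration, and put $E^+(M):=F^1E(M)\oplus\hbar E(M)\brh$. Let $D$ be the total differential of $S$, acting on coefficients, and $\alpha$ the matrix of the total differential of $M$.

A \emph{connection} on $\sM$ (resp. $\sM\brh$) is an operator $\nabla=D+\xi$ of degree $1$ with $\xi-\alpha$ in $F^1E(M)$ (resp. $E^+(M)$). For a $2$-cocycle $\tau\in\ft_X$, let $\Conn(\sM,\tau)$ be the simplicial set of connections on $\sM\brh$ with $\nabla^2=\tau$. This is the Maurer--Cartan space of a curved DGLA structure on $E^+(M)$.
\end{definition}

In other words, $\nabla$ satisfies the Leibniz rule and lifts the differential of $M$. For a vector bundle on a smooth variety and $\tau=0$, we recover flat connections in the usual sense.

\begin{proposition}\label{keyprop}
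Let $\pi\in\cP(Y,X;0)$ be non-degenerate.
\begin{enumerate}
\item For $i\ge1$, the map $\fz_{i-1}\to(\gr_G^i\g,d_{\pi})$ is a quasi-isomorphism. The same holds for $\g_Y$, for any non-degenerate $\varpi\in\cP(Y,0)$.
\item Suppose that $\Delta\in\mmc_{-\tau}(\g)$ lifts $\pi$, for some $\tau\in\ft_X$. Then
\[
D+\xi\longmapsto\Delta+\xi-\alpha(z)
\]
is a weak equivalence from $\Conn(\sM,\tau)$ to the fibre of $\mmc(\g(M))\to\mmc(\g_Y\times_{\fp_Y}\fp)$ over the image of $\Delta$.
\end{enumerate}
\end{proposition}
\begin{proof}
For a tame module $Q$, consider
\[
\cK_w(Q):=\bigoplus_{k+p=w}\Gamma\cHom_B(\Symm^p\bL_{B/A}\ten M,\ \Symm^k\Omega^1_B\ten Q),
\]
with the Koszul differential of $\pi^{\flat}$ added to its internal differential. We claim that this is acyclic for $w>0$. It suffices to work at one simplex. Since $\pi^{\flat}$ is $B$-linear, it preserves the filtration of Lemma \ref{devissage}. Since $\bL_X$ and $\bL_{X/Y}$ are perfect, multiplication identifies the $i$th graded piece with
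\[
\Symm^w(\mathrm{cocone}\,\pi^{\flat})\lten\RHom(|M|,B^i\lten|Q|)[-i],
\]
which is zero by non-degeneracy.

We first prove (2). Note that $\xi-\alpha(z)\in G^1(M)$, because $\alpha(x)\equiv\alpha(z)$ modulo $I$. We have
\[
\Theta_M+\Delta+\xi-\alpha(z)=(\Theta_B+\Delta)+\xi.
\]
As $\xi$ has coefficients in $S$, the square of this operator is $-\tau+D\xi+\xi^2=\nabla^2-\tau$. Taking $\xi=\alpha(x)$ as base point, our map is therefore induced by an inclusion of curved algebras
\[
E^+(M)\hookrightarrow\Gamma IF_0J\cE(M)\times\prod_{n\ge1}\hbar^n\,\Gamma F_nJ\cE(M).
\]

This time, give $\hbar^nI^kF_p$ weight $2n+k-p$. Since $p\le n$, the weights are positive and the topology is unchanged. By \eqref{leibniz}, every term of $\Delta$ raises the weight, apart from the $\cE$-component of the symbol $\hbar\pi_2$. On each graded piece, take the finite filtration by $n-p$, and then that by the degree in $dx$. All that survives of $[\Delta,-]$ is the derivation $y\mapsto\{\pi_2,z\}$. By Lemma \ref{polylemma}, the resulting pieces are quasi-isomorphic to the complexes $\hbar^{j}\cK_w(\Omega^l_B[-l]\ten M)$, where $j=n-p$. Those with $w=0$ make up $\gr E^+(M)$, and the others are acyclic. Now apply (MC1).

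The same calculation, with $M=B$ and $n-p$ fixed, proves (1) for the $J\cE$-terms. It remains to treat $\g_Y$. Multiderivations form a filtered quasi-isomorphic sub-DGLA of $\fp_Y$. After a gauge transformation, which fixes central elements, we may therefore assume that $\varpi$ consists of multiderivations. We may then replace $\gr_pJ\cC$ with $\cHom_A(\Omega^p_A,JA)[1-p]$. Now $\{\varpi,-\}$ differentiates coefficients at most once, so it preserves the filtration by $p$ plus the $I_A$-adic order. Completing for this filtration does not alter cohomology, because the positive powers of $I_A$ are levelwise acyclic. The graded pieces are built as above from Koszul complexes of $\varpi^{\flat}$, and the conclusion follows in the same way.
\end{proof}

\section{The first order obstruction}\label{firstsn}

By Proposition \ref{keyprop}, it is enough to lift each $\pi$ to one element of $\g$ with known central curvature. In this section we do so modulo $G^2$. Non-degeneracy is not needed here.

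\subsection{Curvature of finite rank}

\begin{lemma}\label{CWlemma}
Let $E$ be a complete filtered unital graded algebra, and $N$ a closed two-sided ideal with the induced filtration. Let $\nabla_0$ be an operator of degree $1$ with $\nabla_0^2\in F^1E$, such that $[\nabla_0,-]$ is a filtered derivation of $E$ preserving $N$. Let $\tr\colon N\to T$ be a filtered map to a filtered complex, with $\tr[E,N]=0$ and $\tr[\nabla_0,n]=d\tr n$.

If $\gr^0(E/N)$ is acyclic, then there exists $\nabla\in\nabla_0+F^1E$ with $\nabla^2\in N$. The element $\tr\nabla^2$ is a cocycle, and its class in $\rH^2F^1T$ is independent of $\nabla$.
\end{lemma}
\begin{proof}
Each $\gr^i(E/N)$ is a unital dg module over an acyclic algebra, so is acyclic. By successive approximation, $\nabla$ exists, and any two choices are conjugate modulo $N$ under $1+F^1E$. The Bianchi identity shows that $\tr\nabla^2$ is closed. Conjugation does not change it, and $\tr(\nabla+n)^2=\tr\nabla^2+d\tr n$ for $n\in F^1N$ of degree $1$.
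\end{proof}

Let $P$ be a tame module with $|P|$ perfect. Connections on $P$ exist locally, and hence globally by flabbiness. Inside the algebra $E(P)$ of endomorphisms of $S\hten_BP$ we have the ideal
\[
N(P):=\Gamma(\cHom_B(P,S)\ten_BP)
\]
of operators \emph{of finite rank}, with trace to $\DR(X)$ given by evaluation. The map $N(P)\to E(P)$ is injective on graded pieces: for admissible $U$ and any $V$, the space $\cHom(U,V)_{\sigma}$ embeds in the space of linear maps $U_{\sigma}\to V_{\sigma}$. By Lemma \ref{devissage} and perfectness, $\gr^0(E(P)/N(P))$ is acyclic. Lemma \ref{CWlemma} thus gives a class
\[
c(P)\in\rH^2F^1\DR(X).
\]

\begin{lemma}\label{natlemma}
The class $c(P)$ is the pullback along $|P|\colon X\to\Perf$ of a universal class $c\in\rH^2F^1\DR(\Perf/\Q)$. It is additive, and changes sign under shifts. If $|P|$ is a line bundle $\sL$, then $c(P)=c_1(\sL)$, and $P$ has a connection whose curvature is a scalar representing $c_1(\sL)$.
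\end{lemma}
\begin{proof}
The construction makes sense for any flabby complete filtered stacky CDGA $S$ containing $(\gr^0S)^{\#}$ as a graded subalgebra. It is natural in $S$ and in the indexing semi-simplicial set. In particular, we may replace $B$ with $B^0$. Lemma \ref{devissage} then shows that any map $|P|\to|P'|$ is represented by a cocycle $u\in\Gamma\cHom_B(P,P')$.

Applying Lemma \ref{CWlemma} to the triangular subalgebra of $E(\mathrm{cone}\,u)$ gives $c(\mathrm{cone}\,u)=c(P')-c(P)$. If $u$ is an equivalence, then $\gr^0E(\mathrm{cone}\,u)$ is acyclic, so the cone has a flat connection and $c(P)=c(P')$. Hence $c$ is a natural invariant of perfect complexes on small diagrams of derived affine schemes. The diagram of all derived affines over $\Perf$ of bounded cardinality gives the universal class.

If $|P|$ is a line bundle, then $\DR(X)\to E(P)$ is a quasi-isomorphism on graded pieces. Successive approximation gives a connection with scalar curvature, and shows that the class of this scalar is unique. That class is also natural. It is independent of the model, because the triangular algebra of an equivalence maps quasi-isomorphically to each diagonal block. It therefore suffices to evaluate both classes on $B\mathbb{G}_m$. There we may take for $S$ the Thom--Sullivan resolution of the de Rham algebras of the nerve of $\mathbb{G}_m$, with $P$ locally free of rank $1$. Then $N(P)=E(P)=\Gamma S$, and both classes are the usual Chern--Weil class.
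\end{proof}

We next compare $c$ with the determinant $\det\colon\Perf\to B\mathbb{G}_m$ of \cite{STV}. A perfect complex need not have a global resolution by vector bundles, so we use the stack of all resolutions.

\begin{proposition}\label{detprop}
For every perfect complex $\sF$ on $X$, we have $c(\sF)=c_1(\det\sF)$.
\end{proposition}
\begin{proof}
Set $\epsilon=c-c_1\circ\det\in\rH^2F^1\DR(\Perf/\Q)$. We may assume that $\sF$ has constant rank $r$ and homological Tor-amplitude in $[0,m]$, with $m\ge1$. The Hodge cohomology of $\prod_iB\GL_{n_i}$ over $\Q$ lies in bidegrees $(p,p)$, and restriction to a maximal torus is injective on it (see \cite{Tot}). Thus $\rH^1F^1\DR$ of this stack is zero, and by Lemma \ref{natlemma}, $\epsilon$ vanishes on the complex $\bigoplus_iV_i[i]$ formed from the universal bundles.

We will twice use the following observation.
\begin{itemize}
\item[$(*)$] Let $\sH$ be a perfect complex on $Z\times B\GL_n$ of central weight $-1$, such that $\sH$ or its dual is connective. Then the total space of $\sH$ has the same cohomology as $Z\times B\GL_n$ with coefficients in $\sG\ten\Lambda^j\bL$, for any quasi-coherent $\sG$ on $Z$. Here $\bL$ may be taken relative to any base of $Z$.
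\end{itemize}
This holds because fibrewise functions and forms of positive degree have positive central weight, so contribute nothing.

Let $C_{\mathbf n}$ be the stack of filtered perfect complexes with successive quotients $V_0,V_1[1],\dots,V_m[m]$, for vector bundles $V_i$ of rank $n_i$. Each attaching map is parametrised by a total space as in $(*)$, so $F^1\DR(C_{\mathbf n})\simeq F^1\DR(\prod_iB\GL_{n_i})$. Choose $\mathbf n(0)$ with alternating sum $r$, and set $\mathbf n(t)=\mathbf n(0)+t(1,2,\dots,2,1)$. Adding trivial acyclic complexes gives maps $C_{\mathbf n(t)}\to C_{\mathbf n(t+1)}$ over $\Perf$. By the Milnor sequence, $\epsilon$ vanishes in $\mathrm{holim}_tF^1\DR(C_{\mathbf n(t)})$. Hence $\epsilon(\sF)$ vanishes in $\mathrm{holim}_tF^1\DR(X_t)$, where $X_t=X\times^h_{\Perf}C_{\mathbf n(t)}$.

The stack $X_t$ parametrises maps $V_i\to\sF_i$ for $0\le i<m$ which are surjective on $\rH_0$, where $\sF_0=\sF$ and $\sF_{i+1}$ is the homotopy fibre of the $i$th map. It is thus built in $m$ steps, all smooth over $X$. Each step forms a total space as in $(*)$ and deletes the non-surjective locus. Over a geometric point of $X$, the numbers $h_i=\dim\rH_0\sF_i$ satisfy $h_{i+1}=n_i-h_i+\dim\rH_{i+1}\sF$. The deleted locus has fibrewise codimension $n_i-h_i+1$, which is therefore at least $t-t_0$ for a constant $t_0$, by quasi-compactness.

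Relative cotangent complexes of smooth morphisms have Tor-amplitude in non-negative cohomological degrees, as do their exterior powers. So if $\sG$ is a complex on $X$ in cohomological degrees $\ge-l$, the local cohomology of $\sG\ten\Lambda^j\bL_{-/X}$ along a deleted locus vanishes below degree $t-t_0-l$. Together with $(*)$, this shows that the maps
\[
X_t\to X'_t:=X\times\prod_{i<m}B\GL_{n_i(t)}
\]
induce an equivalence on $\mathrm{holim}_t\mathbf{R}\Gamma(\sG\ten\Lambda^j\bL_{-/X})$. Both stacks are flat over $X$, so Postnikov towers extend this to all $\sG$. Taking $\sG=\Lambda^i\bL_X$ gives
\[
\mathrm{holim}_tF^1\DR(X'_t)\simeq\mathrm{holim}_tF^1\DR(X_t).
\]
The trivial bundles exhibit $F^1\DR(X)$ as a retract of the left-hand side, so $\epsilon(\sF)=0$.
\end{proof}

\begin{definition}\label{kappadef}
Fix a connection $\nabla_S$ on $\Omega^1_B$ with curvature of finite rank, and set $\kappa:=\tr\nabla_S^2$. By Proposition \ref{detprop}, this cocycle in $F^1\DR(X)$ represents $c_1(K_X)$.
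\end{definition}

\subsection{Normal ordering}

In this subsection we allow arbitrary cochains until the last step of the final proof. Taylor expansion in the co-ordinates identifies $F_p\cDiff(B)^{\#}$ with $\bigoplus_{q\le p}\cHom(\Symm^qW,B)$. Together with the Eulerian decomposition, this gives a linear splitting
\[
s\colon\gr(\cC\oplus\cE)\to\cC\oplus\cE
\]
of the filtration, preserving normalised polydifferential cochains.

For $u\in\gr\,\cE=\bigoplus_p\cHom_R(\Xi_p,B)$, write
\[
\partial^iu\in\cHom_R(\Xi,\cHom(W,B)),\qquad\partial_ju\in\cHom_R(\Xi,B\ten W)
\]
for the derivatives in the momenta and in the co-ordinates. The first inserts an element of $W$ into $\Symm(W)$, and the second applies $d\colon B\to B\ten W$. Indices are abstract, and a repeated index denotes the evaluation $\cHom(W,B)\ten W\to B$, so no infinite sums occur.

Let $a(u)$ be the matrix $a(u)^i_j=\partial^i\partial_ju$, regarded as the endomorphism $dx^i\mapsto a(u)^i_j\,dx^j$ of $W$ with coefficients in $\gr\,\cE$. Put $a(u)=0$ for $u\in\gr\,\cC$. For a vector field $u$, the operator $\{u,-\}+a(u)$ is the Lie derivative on $\Omega^1_B$. In general, the failure of these operators to form a representation is
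\[
r(u,v):=\{u,a(v)\}-\{v,a(u)\}+[a(u),a(v)]-a(\{u,v\}).
\]

\begin{lemma}\label{orderlemma}
For symbols $u,v$ of weights $p,q$, the matrix $r(u,v)$ lies in $\cHom_R(\Xi,\cHom(W,B)\ten W)$, and
\[
[s(u),s(v)]\equiv s\bigl(\{u,v\}-\half\tr r(u,v)\bigr)\pmod{F_{p+q-3}}.
\]
\end{lemma}
\begin{proof}
The antipode of $\rB A$ is a coalgebra anti-automorphism. For $u\in\gr_p\cC$, it conjugates the coderivation $s(u)$ to $(-1)^{p-1}s(u)$. Thus $s(u)$ lowers Eulerian weight only by $p-1,p-3,\dots$. This proves the congruence when $u$ or $v$ lies in $\gr\,\cC$, because then $r(u,v)=0$.

Now take $u,v\in\gr\,\cE$. Let $\mu_k$ be convolution with the part of the coproduct of $\rB A$ which raises Eulerian weight by $k$, using the commutative product of symbols of differential operators. The antipode shows that $\mu_k$ is $(-1)^k$-symmetric. Thus $\mu_0$ is the commutative product, and on writing $\mu_1=\half\{-,-\}_A$ we have
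\[
\{u,v\}=\{u,v\}_A+\partial^ku\,\partial_kv-\partial^kv\,\partial_ku.
\]
The Leibniz rule gives
\[
s(u)s(v)=s\Bigl(\sum_{k,l\ge0}\frac1{l!}\mu_k(\partial^{i_1}\cdots\partial^{i_l}u,\ \partial_{i_1}\cdots\partial_{i_l}v)\Bigr).
\]
The term of weight $p+q-2$ is $\mu_2(u,v)+\half\tr\rho(u,v)$, where
\[
\rho(u,v)^i_j:=\{\partial^iu,\partial_jv\}_A+\partial^i\partial^ku\,\partial_j\partial_kv.
\]
The upper index of $\rho$ comes from $u$ and the lower index from $v$. Since the coproducts on $\Xi$ are finite sums, $\rho(u,v)$ takes values in $\cHom(W,B)\ten W$.

As $\mu_2$ is symmetric, it remains to show that $r(u,v)=\rho(v,u)-\rho(u,v)$. Both $\partial^i$ and $\partial_j$ are derivations of $\{-,-\}$, so
\[
r(u,v)^i_j=[a(u),a(v)]^i_j-\{\partial^iu,\partial_jv\}+\{\partial^iv,\partial_ju\}.
\]
Moreover $(a(v)\circ a(u))^i_j=\partial^i\partial_ku\,\partial^k\partial_jv$, whence
\[
\{\partial^iu,\partial_jv\}=\rho(u,v)^i_j-(a(v)\circ a(u))^i_j.
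\]
On substituting this, the matrix commutator cancels.
\end{proof}

\begin{proposition}\label{firstprop}
The map $\mmc_{-\kappa/2}(\g/G^2)\to\cP(Y,X;0)$ has a section whose image in $\g_Y/G^2$ is $\sum_p\hbar^{p-1}s(\varpi_p)$.
\end{proposition}
\begin{proof}
Let $\delta_R$ be the differential of $R$, extended to $A$ and $B$ so as to kill the co-ordinates. Then $\Theta_B=\delta_R+s(\theta_1)$ for a symbol $\theta_1$ of weight $1$. Indeed, the remaining terms are a vector field on $B$, a vector field on $A$, the product of $A$, and $\phi$, and the last three are supported on $\rB^{(1)}$.

Given $\pi$, put $\theta=\theta_1+\pi$ and $s_{\hbar}(\pi)=\sum_p\hbar^{p-1}s(\pi_p)$. We have $\delta_R\theta+\half\{\theta,\theta\}=0$ and $d_{\pi}=\delta_R+\{\theta,-\}$. The operator $\nabla_{\pi}:=d_{\pi}+a(\theta)$ therefore has square $\half r(\theta,\theta)$. By Lemma \ref{orderlemma},
\begin{equation}\label{obseqn}
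(\Theta_B+s_{\hbar}(\pi))^2=-\half\tr\nabla_{\pi}^2\quad\text{in }G^1/G^2.
\end{equation}

To compare this with $\kappa$, we apply Lemma \ref{CWlemma} to
\begin{gather*}
T=\prod_{p\ge0}\Gamma\cHom_R(\Xi_p,JB),\qquad
E=\prod_{p\ge0}\Gamma\cHom_R(\Xi_p,\cHom(W,JB\ten W)),\\
N=\prod_{p\ge0}\Gamma\cHom_R(\Xi_p,\cHom(W,JB)\ten W).
\end{gather*}
Products are given by convolution for the cocommutative graded coproduct of $\Xi$. Hence $N$ is an ideal, and evaluation kills $[E,N]$. Apart from $\delta_R$ and the differential of $S$, the operator $d_{\pi}$ is induced by a natural map $\Xi\to F_1\cDiff(B)\ten_R\Xi$. Acting on coefficients, it therefore preserves $N$ and commutes with the trace. Filter everything by $2p$ plus the $I$-adic order. Then $\{\pi,-\}$ raises the filtration, and $\gr^0(E/N)=\gr^0(E(\Omega^1_B)/N(\Omega^1_B))$ is acyclic.

We have two operators with square in $N$ which lift the differential of $\Omega^1_B$. One is $\nabla_{\pi}$, extended along the second factor $B\to JB$. The other is $\nabla_S$, extended along the chain map $\Gamma S\to(T,d_{\pi})$. Consequently
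\[
\tr\nabla_{\pi}^2-\kappa=d_{\pi}v\quad\text{for some }v\in F^1T.
\]
The left-hand side is normalised and polydifferential, by \eqref{obseqn}. Lemma \ref{polylemma}, applied to the graded pieces, allows us to choose $v$ to be so too. Then $v$ lies in the $J\cE$-part of $G^1/G^2$, and $s_{\hbar}(\pi)+\half v$ has curvature $-\half\kappa$.

Finally, we must choose $v$ compatibly on all simplices. Replace each complex $V$ above by the complex of simplicial maps $\cP(Y,X;0)\to V\hten\Omega^{\bullet}(\Delta^{\bullet})$. On graded pieces this functor is exact and preserves quasi-isomorphisms. The argument thus applies to the tautological Maurer--Cartan element $\pi$, and yields the required section.
\end{proof}

\section{Classification of quantisations}\label{classsn}

We now remove the higher obstructions and assemble the equivalence.

\subsection{Higher order terms}

\begin{proposition}\label{higherprop}
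The map $\mmc_{-\kappa/2}(\g)^{\nondeg}\to\cP(Y,X;0)^{\nondeg}$ has a section $\pi\mapsto\Delta(\pi)$. It lies over a section $\varpi\mapsto\Delta_Y(\varpi)$ of $\mmc(\g_Y)^{\nondeg}\to\cP(Y,0)^{\nondeg}$ whose definition does not involve $X$.
\end{proposition}
\begin{proof}
The operator $\hbar^2\partial_{\hbar}$ is a closed derivation $\g\to G^1$. Let
\[
\fh:=\g\oplus(G^1/\fz_{\le1})[-1]
\]
be the cocone of the induced map to $G^1/\fz_{\le 1}$. This is a pro-nilpotent abelian extension of $\g$, in which $\kappa$ is still a central cocycle. Consider the surjections
\[
\fh\to\g/\fz_{\ge1}\oplus(G^1/\fz)[-1]\to\g/\fz_{\ge1}\to\g/G^2.
\]
The kernel of the first is central, and is the cocone of the isomorphism $\hbar^2\partial_{\hbar}\colon\fz_{\ge1}\to\fz_{\ge2}$. The third is the limit of a tower of abelian extensions with kernels $\gr^i_G\g/\fz_{i-1}$, for $i\ge2$. The second has abelian kernel $(G^1/\fz)[-1]$, which is complete with graded pieces $(\gr^i_G\g/\fz_{i-1})[-1]$, for $i\ge1$.

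Over a non-degenerate point, all the twisted kernels are acyclic by Proposition \ref{keyprop}(1). By (MC2),
\[
\mmc_{-\kappa/2}(\fh)^{\nondeg}\to\mmc_{-\kappa/2}(\g/G^2)^{\nondeg}
\]
is a trivial fibration. The same holds for the analogous extension $\fh_Y$ of $\g_Y$, with no curvature.

First lift the section $\varpi\mapsto\sum_p\hbar^{p-1}s(\varpi_p)$ to $\mmc(\fh_Y)$. Since $\fh\to\fh_Y\times_{\g_Y/G^2}\g/G^2$ is surjective, it too induces a trivial fibration over the non-degenerate locus. We can thus lift the section of Proposition \ref{firstprop} compatibly. Projecting to $\g_Y$ and $\g$ gives $\Delta_Y$ and $\Delta$.
\end{proof}

Since $\ft_Y[1]$ is central in $\g_Y$, we have a map
\begin{equation}\label{periodeqn}
\cP(Y,0)^{\nondeg}\times\cZ^2(\ft_Y)\to\mmc(\g_Y)^{\nondeg},\qquad(\varpi,\eta)\mapsto\Delta_Y(\varpi)+\eta.
\end{equation}
It is a map of fibrations over $\cP(Y,0)^{\nondeg}$. On each fibre it is a weak equivalence, by Proposition \ref{keyprop}(1), (MC2) and induction on the filtration $G$.

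\begin{definition}
The \emph{period} of a non-degenerate quantisation of $\sO_Y$ is the cocycle $\eta=\sum_n\eta_n\hbar^n$ associated to it, up to homotopy, by Lemma \ref{jetlemma} and \eqref{periodeqn}.
\end{definition}

The name follows \cite{BK}, although we have omitted the symplectic form from the series and divided by $\hbar$.

\subsection{The equivalence}

Let $\Conn(Y,\sM)$ be the simplicial set of pairs $(\eta,\nabla)$, where $\eta\in\cZ^2(\ft_Y)$ and $\nabla$ is a connection on $\sM\brh$ with
\[
\nabla^2=\half\kappa+f^*\eta.
\]
This is the Maurer--Cartan space of a curved DGLA $\ft_Y[1]\oplus E^+(M)$.

\begin{theorem}\label{mainthm}
Let $f\colon X\to Y$ be a morphism of strongly quasi-compact derived Artin $N$-stacks over $R$ with perfect cotangent complexes, and $\sM$ a quasi-coherent complex on $X$. There is a weak equivalence
\[
Q\cP(Y,\sM;0)^{\nondeg}\simeq\Lag(Y,X;0)\times\Conn(Y,\sM),
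\]
under which the first factor gives the underlying Lagrangian structure, and $\eta$ gives the period of the underlying quantisation of $\sO_Y$.

In particular, given a Lagrangian structure $(\omega,\lambda)$ and a quantisation $\tilde{\sO}_Y$ of $\omega$ with period $\eta$, the space of quantisations of $\sM$ over $(\tilde{\sO}_Y,\lambda)$ is $\Conn(\sM,\half\kappa+f^*\eta)$, where $[\kappa]=c_1(K_X)$.
\end{theorem}
\begin{proof}
The element $\Delta(\pi)+\eta$ of $\g$ has curvature $-\half\kappa-f^*\eta$. As in Proposition \ref{keyprop}(2), the formula
\[
(\pi,\eta,D+\xi)\longmapsto\Delta(\pi)+\eta+\xi-\alpha(z)
\]
therefore defines a map $\cP(Y,X;0)^{\nondeg}\times\Conn(Y,\sM)\to\mmc(\g(M))^{\nondeg}$. It lies over the map
\[
\cP(Y,X;0)^{\nondeg}\times\cZ^2(\ft_Y)\to\mmc(\g_Y\times_{\fp_Y}\fp)^{\nondeg},
\]
which is a base change of the fibrewise weak equivalence \eqref{periodeqn}. Both projections are Kan fibrations by (MC2), and our map is a weak equivalence on their fibres by Proposition \ref{keyprop}(2). It is thus a weak equivalence. Lemma \ref{jetlemma} and Remark \ref{cfrmk} identify its target and source with the spaces in the statement.
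\end{proof}

The space of generalised Lagrangians of \cite[Definition 3.11]{DQLag} can be written as
\[
G\Lag(Y,X;0)\simeq\Lag(Y,X;0)\times\cZ^1\bigl(\hbar\,\mathrm{cone}(\ft_Y\to\ft_X)\bigr).
\]

\begin{corollary}\label{linecor}
Let $\sL$ be any line bundle on $X$.
\begin{enumerate}
\item Given $(\omega,\lambda)$ and a quantisation $\tilde{\sO}_Y$ of $\omega$ with period $\eta$, the bundle $\sL$ has a quantisation over $(\tilde{\sO}_Y,\lambda)$ if and only if
\[
c_1(\sL)-\half c_1(K_X)=f^*[\eta]\quad\text{in }\ \rH^2F^1\DR(X)\oplus\hbar\,\rH^2\DR(X)\brh.
\]
The space of such quantisations is then a torsor for $\cZ^1(\ft_X)$.
\item If $c_1(\sL)-\half c_1(K_X)$ lies in $f^*\rH^2F^1\DR(Y)$, then
\[
Q\cP(Y,\sL;0)^{\nondeg}\simeq G\Lag(Y,X;0).
\]
Otherwise $Q\cP(Y,\sL;0)^{\nondeg}$ is empty.
\end{enumerate}
\end{corollary}
\begin{proof}
Lemma \ref{natlemma} gives a connection on $\sL$ with scalar curvature $\gamma$ representing $c_1(\sL)$. With this as base point, $\ft_X\to E^+(M)$ is a filtered quasi-isomorphism. By (MC1), $\Conn(\sL,\tau)$ is the space of primitives of $\tau-\gamma$ in $\ft_X$, which gives (1). Likewise, $\Conn(Y,\sL)$ is the homotopy fibre of $\cZ^2(\ft_Y)\to\cZ^2(\ft_X)$ over $\gamma-\half\kappa$. This is non-empty exactly under the condition in (2), and is then a torsor for $\cZ^1(\mathrm{cone}(\ft_Y\to\ft_X))$.
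\end{proof}

\begin{corollary}\label{orientcor}
Take a Lagrangian structure on $f$, and let $\tilde{\sO}_Y$ be the quantisation of period $0$. A line bundle $\sL$ can be quantised over $\tilde{\sO}_Y$ if and only if $\sL^{\ten2}\ten K_X^{-1}$ admits a flat connection. In particular, this holds for every square root of $K_X$. For such $\sL$ and any $\sM$, the space of quantisations of $\sL\ten\sM$ over $\tilde{\sO}_Y$ is equivalent to the space of flat connections on $\sM\brh$.
\end{corollary}
\begin{proof}
As in the previous proof, a line bundle has a flat connection exactly when its class in $\rH^2F^1\DR(X)$ vanishes, so the criterion is Corollary \ref{linecor}(1). Tensoring with a connection on $\sL$ of curvature $\half\kappa$ gives a filtered quasi-isomorphism on endomorphism algebras. Hence $\Conn(\sM,0)\simeq\Conn(\sL\ten\sM,\half\kappa)$.
\end{proof}

When $Y=\mathrm{Spec}\,R$, the stack $X$ is $(-1)$-shifted symplectic. Corollary \ref{orientcor} then says exactly which line bundles have $E_0$ quantisations in the sense of \cite{DQvanish}, and the answer is independent of the symplectic structure.

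\begin{example}
Let $Z\to V$ be any morphism of strongly quasi-compact derived Artin stacks locally of finite presentation. The conormal stack $X$, which is the total space of $\bL_{Z/V}[-1]$, is Lagrangian over $Y=T^*V$ by \cite{Cal}. Suppressing pullbacks, $K_X\simeq K_Z^{\ten2}\ten K_V^{-1}$, and this need not have a square root. Nevertheless $c_1(K_Z)-\half c_1(K_X)=\half c_1(K_V)$ comes from $Y$. Thus the pullback of $K_Z$ can always be quantised, over the quantisation of $T^*V$ with period $\half c_1(K_V)$.
\end{example}

\begin{remarks}
On a Lagrangian, the line bundles allowed in \cite[Theorem 4.20]{DQLag} all satisfy the condition of Corollary \ref{orientcor}. Indeed, that theorem provides a self-dual quantisation. On $\cC$, its involution is conjugation by the antipode combined with $\hbar\mapsto-\hbar$. Modulo $G^2$, the underlying quantisation of $\sO_Y$ is therefore $\sum_p\hbar^{p-1}s(\varpi_p)$. Thus $[\eta_0]=0$, and Corollary \ref{linecor} gives $2c_1(\sL)=c_1(K_X)$. We have not compared the higher coefficients of our period with the power series defined in \cite{DQLag} from an associator, nor with the period of \cite{BK}.

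Proposition \ref{firstprop} also applies to degenerate co-isotropic structures, but Propositions \ref{keyprop} and \ref{higherprop} use non-degeneracy in an essential way. Quantisation of modules meets further obstructions in the degenerate case (cf. \cite{Wil}), and we make no claim about it beyond first order.
\end{remarks}

\end{document}
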